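\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Occ}{\mathrm{Occ}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\dtwo}{\delta_{\rm 2D}}

\begin{document}

\title{Self-Indexes for 2D Compressed Strings:\\
Counting, Locating, and Longest Common Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

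\begin{abstract}
  A one-dimensional string with substring complexity $\delta$ can be
  stored in $\tO(\delta)$ space so that it supports pattern matching and
  longest common extension (LCE) queries. For an $n \times n$ string,
  only random access was known in the corresponding space, and the best
  repetition-aware LCE structure had an $n^{5/3}$ term in its size. Let
  $\delta = \max_k d_k/k^2$, where $d_k$ is the number of distinct
  $k \times k$ squares in the text surrounded by blanks. We prove the
  following.
  \begin{itemize}
  \item There is a \emph{self-index of size $\tO(\delta)$}. It counts the
    occurrences of a square pattern $P$ in $\tO(|P|^3)$ time, locates
    them in $\tO(|P|^2)$ further time each, and answers square LCE queries
    in polylogarithmic time. The space is optimal in terms of $\delta$, up
    to polylogarithmic factors.
  \item The \emph{near-optimal locating time} $\tO(|P|+\occ)$ is achievable
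    in $\tO(\min(\delta^2, n\sqrt{\delta}))$ space. For each constant
    $c \ge 1$, time $\tO(|P|^c+\occ)$ is achievable in
    $\tO(\delta^{1+1/(2c-1)})$ space.
  \item Sum, equality, and LCE queries on arbitrary \emph{rectangles} have
    no solution with space and time $(\delta\log n)^{\bigO(1)}$ unless
    $\mathrm{NP}\subseteq\mathrm{P/poly}$. Reductions from set intersection
    give barriers to fast locating and to suffix array queries in
    $\tO(\delta)$ space.
  \end{itemize}
  All query algorithms are deterministic, and all bounds are worst-case.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much space does it take to search a repetitive image? Given a 2D
string $T \in \Sigma^{n\times n}$, we want a \emph{self-index}: a data
structure that replaces $T$, has size close to the compressed size of $T$,
and can count and locate the occurrences of a pattern
$P\in\Sigma^{m\times m}$. The search time should depend on $|P|=m^2$ and on
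the number $\occ$ of occurrences, and only polylogarithmically on the
text. Without compression, 2D suffix trees solve this problem in
$\bigO(n^2)$ space~\cite{Gia95}. With compression, what is known depends
on the dimension.
\begin{itemize}
\item In 1D, space within a logarithmic factor of the substring
  complexity suffices for random access~\cite{KNP23}, near-optimal
  pattern search~\cite{KNO24}, and LCE and suffix array
  queries~\cite{KK23}.
\item For 2D grammars, random access is well
  understood~\cite{CMRSU26,DK26,BGGG25}, but little else is tractable.
  Pattern matching is NP-complete~\cite{BKLPR02}. De and
  Kempa~\cite{DK26} proved a fine-grained lower bound for it. They also
  showed that seven basic queries, square LCE among them, are at least as
  hard as open problems on 1D grammars (see also~\cite{DK26b}).
\item The 2D substring complexity $\dtwo$ of Carfagna and
  Manzini~\cite{CM24} is the maximum over $k$ of the number of distinct
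  $k\times k$ submatrices divided by $k^2$. The 2D block
  tree~\cite{BGGN24} provides random access in
  $\tO(\dtwo+\sqrt{n\dtwo})$ space, which is optimal up to a logarithmic
  factor~\cite{CM24}. Ganguly et al.~\cite{GGST25} support square LCE
  queries, but their space bound never drops below $n^{5/3}$. We are not
  aware of any pattern matching index of size bounded in terms of
  $\dtwo$.
\end{itemize}
De and Kempa~\cite{DK26} asked for the complexity of the basic queries on
2D strings in compressed space, and singled out the polynomial space
needed for LCE on matrices of small substring complexity. Their hardness
results concern grammars, which can be much smaller than $\dtwo$. This
leaves the following question.
\begin{center}
  \emph{Can a 2D string be indexed in the space given by its substring complexity?}
\end{center}

\paragraph{Our Results}

We show that it can. Our parameter $\delta$ is defined like $\dtwo$, except
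that $T$ is first surrounded by blank symbols. It satisfies
$\dtwo\le\delta=\bigO(\dtwo+\sqrt{n\dtwo})$ (Lemma~\ref{lm:delta}). Thus
$\tO(\delta)$ is within the space bound of the 2D block tree, up to
polylogarithmic factors. It can be far smaller: the identity matrix has
$\delta=\bigO(1)$. Throughout, $\tO$ hides $\log^{\bigO(1)} n$ factors.

\begin{theorem}\label{th:index}
  For every $T\in\Sigma^{n\times n}$, there is a data structure of size
  $\tO(\delta)$ that
  \begin{enumerate}
  \item answers random access, square LCE, and square all-zero queries in
    $\tO(1)$ time,
  \item counts the occurrences of any square pattern $P$ in $\tO(|P|^3)$ time, and
  \item locates them in $\tO(|P|^3+|P|^2\cdot\occ)$ time.
  \end{enumerate}
\end{theorem}

The space is optimal up to polylogarithmic factors, since an arbitrary
binary $s\times s$ block in the corner of a zero matrix has
$\delta=\bigO(s^2)$ and carries $s^2$ bits. Our second result achieves
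near-optimal search time in space that is still polynomial in $\delta$ and
$\log n$.

\begin{theorem}\label{th:fast}
  For every $T\in\Sigma^{n\times n}$ and $\mu\ge1$, there is a data structure
  of size $\tO(\min(\delta\mu,n\sqrt\delta))$ that locates any $m\times m$
  pattern $P$ in $\tO(|P|+\occ)$ time if $m\le\mu$, and in
  $\tO(|P|(1+\delta/\mu)+\occ)$ time otherwise. In particular, all square
  patterns can be located
  \begin{itemize}
  \item in $\tO(|P|+\occ)$ time using $\tO(\min(\delta^2,n\sqrt\delta))$ space, and
  \item in $\tO(|P|^c+\occ)$ time using $\tO(\delta^{1+1/(2c-1)})$ space, for
    any constant $c\ge1$.
  \end{itemize}
\end{theorem}

As in~\cite{DK26}, the theorems assert the existence of data structures.
We neither analyze construction time nor optimize logarithmic factors.

\paragraph{Hardness Results}

Theorem~\ref{th:index} covers two of the seven queries of~\cite{DK26}. The
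other five are intractable, so all seven are now classified with respect
to $\delta$.

\begin{theorem}\label{th:np}
  Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, none of the sum, line sum,
  all-zero, equality, and line LCE queries admits a data structure with
  size and query time $(\delta\log n)^{\bigO(1)}$, even on binary strings.
\end{theorem}

The next theorem indicates why Theorem~\ref{th:fast} uses superlinear
space, and why the compressed suffix arrays of~\cite{KK23} are unlikely to
extend to 2D. The problems are defined in Section~\ref{sec:hard}.

\begin{theorem}\label{th:sets}
  Let $\alpha,c\ge1$ be constants, and let $N$ denote the total size of a
  family of sets.
  \begin{enumerate}
  \item If every 2D string has an index of size $\tO(\delta^\alpha)$ with
    locating time $\tO(|P|^c+\occ)$, then set intersection can be solved
    in $\tO(N^\alpha)$ space and $\tO(N^{2c/(2c+1)}+\mathrm{out})$ time.
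  \item If every 2D string has a structure of size $\tO(\delta^\alpha)$
    answering suffix array and inverse suffix array queries in $\tO(1)$
    time, then set disjointness can be solved in $\tO(N^\alpha)$ space and
    $\tO(1)$ time.
  \end{enumerate}
\end{theorem}

In the first part, the classical set intersection trade-off has
$\alpha=1+1/(2c+1)$. It was conjectured to be optimal~\cite{GKLP17}, but has
recently been improved by a polynomial factor~\cite{SI26}. We therefore do
not claim that the exponents in Theorem~\ref{th:fast} are tight. To our
knowledge, neither $\alpha=1$ in the first part nor $\alpha<2$ in the
second is known for the set problems. We also do not know how far the
exponent $3$ in Theorem~\ref{th:index} can be lowered.

\paragraph{Related Work}

Lemma~\ref{lm:kernel} is a variant of the block tree and its known
analysis~\cite{KNP23,BGGN24,CM24}, together with the recovery of secondary
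occurrences from~\cite{KU96}. Sampling positions by local minima is the
idea behind synchronizing sets~\cite{KK19}, and lattices of 2D periods go
back to Amir and Benson~\cite{AB98}. Function
inversion~\cite{Hel80,FN99,Oec03} has been applied to uncompressed text
indexing~\cite{CK19,BBM26}, and to searching implicit sorted sets through
a sample~\cite{ACDI24}, which is how we use it. We also use weak prefix
search~\cite{BBPV10} and duels~\cite{Vis85}. Theorem~\ref{th:np} adapts the
subset-sum encoding of Berman et al.~\cite{BKLPR02}; the new point is that
it can be realized with small $\delta$. For rectangular patterns in
uncompressed text, see~\cite{GG25}.

\paragraph{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview}
outlines the proofs. Sections~\ref{sec:lce} and~\ref{sec:index} prove
Theorem~\ref{th:index}, Section~\ref{sec:fast} proves
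Theorem~\ref{th:fast}, and Section~\ref{sec:hard} proves
Theorems~\ref{th:np} and~\ref{th:sets}.

\section{Preliminaries}\label{sec:prelim}

\subsection{2D Strings}

We use the word RAM with $\Theta(\log n)$-bit words, measure space in
words, and assume that a symbol fits in a word. A position is a pair
$p=(p_y,p_x)\in\Z^2$. Row numbers grow downward, and distances are in the
maximum norm. The text occupies $[0\dd n)^2$, and all other positions hold
a \emph{blank} symbol outside $\Sigma$.

For a rectangle $Z\subseteq\Z^2$, we write $T[Z]$ for its \emph{content},
taken up to translation. Let $W_k(p)=T[p+[0\dd k)^2]$. For
$P\in\Sigma^{m\times m}$ with $m\le n$, let $\Occ(P)=\{p:W_m(p)=P\}$ and
$\occ=|\Occ(P)|$. A \emph{square LCE query} asks for the largest $m$ such
that $W_m(p)=W_m(p')$ and both squares lie inside the text. A \emph{square
all-zero query} asks whether a given square contains only zeros.

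We use range trees in constant dimension. They answer orthogonal emptiness
and reporting queries with polylogarithmic overhead in space and time.

\subsection{Substring Complexity}

Let $d_k=|\{W_k(p):p\in\Z^2\}|$ and $\delta=\max_{k\ge1}d_k/k^2$. Since
$d_k\le(n+k)^2+1$, we have $\delta=\bigO(n^2)$.

\begin{lemma}\label{lm:delta}
  It holds $\dtwo\le\delta=\bigO(\dtwo+\sqrt{n\dtwo})$.
\end{lemma}
\begin{proof}
  The first inequality is immediate, and $d_k=\bigO(k^2)$ for $k>n$. Let
  $k\le n$. A nonblank square that crosses exactly one side of the text is
  determined by that side, its overhang, and a $k\times k$ submatrix
  touching that side. This gives at most
  $4k\min(n,\dtwo k^2)\le4k^2\sqrt{n\dtwo}$ contents. There are $\bigO(k^2)$
  nonblank squares that cross two sides.
\end{proof}

\subsection{Kernels}

Fix a power of two $L=\Theta(n)$ with a sufficiently large constant. A
\emph{scale} is a power of two $k\le L$. A \emph{$k$-block} is a set
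$b+[0\dd k)^2$ with $b\in k\Z^2$.

\begin{lemma}\label{lm:kernel}
  There is a structure of size $\tO(\delta)$ that stores, for each scale
  $k$, a union $K_k$ of $\bigO(\min(\delta,1+n^2/k^2))$ $k$-blocks, and
  supports the following operations.
  \begin{enumerate}
  \item Given $p$, return $\varphi_k(p)\in K_k$ with
    $W_k(\varphi_k(p))=W_k(p)$, or return $T[p]$, in $\tO(1)$ time.
  \item Given $\Occ(P)\cap K_k$ for a pattern of side at most $k$, list
    $\Occ(P)$ in $\tO(1+\occ)$ time.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $K_L=[-L\dd L)^2$. The \emph{representative} of a nonblank square
  content is its first occurrence in row-major order. The representative
  of a blank square is $(n,n)$. For $k<L$, let $K_k$ consist of the
  $k$-blocks that meet $b'+[0\dd k)^2$ for some representative $b'$ of a
  square of side $2k$. There are $\bigO(1+n^2/k^2)$ of them.

  For the other bound, choose one nonblank representative $b'$ from each
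  block that has one. Each of the $k^2$ squares of side $3k$ starting in
  $b'-[0\dd k)^2$ contains the first occurrence of $W_{2k}(b')$, so it is a
  first occurrence too. A position arises in this way from at most four
  blocks. Hence we chose at most $4d_{3k}/k^2\le36\delta$ blocks, and $K_k$
  has $\bigO(\delta)$ blocks.

  For each $k$-block $b+[0\dd k)^2\subseteq K_{2k}$, store the
  representative $b'$ of $W_{2k}(b)$, and put $\pi_k(b+u)=b'+u$ for
  $u\in[0\dd k)^2$. The map $\pi_k:K_{2k}\to K_k$ preserves $W_k$. On $K_L$,
  let $\varphi_k=\pi_k\circ\pi_{2k}\circ\dots\circ\pi_{L/2}$. Positions
  outside $K_L$ are sent to $(n,n)$. Storing the symbols on $K_1$ gives
  random access.

  Finally, $\Occ(P)\cap K_{2k}=\pi_k^{-1}(\Occ(P)\cap K_k)$. A range tree on
  the squares $b'+[0\dd k)^2$ lists preimages, and each of the
  $\bigO(\log n)$ intermediate sets has at most $\occ$ elements.
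\end{proof}

\section{Technical Overview}\label{sec:overview}

\subsection{New Upper Bounds}

\paragraph{LCE Queries}
The usual 1D approach stores additive fingerprints. Their 2D analogue is a
rectangle sum, which Theorem~\ref{th:np} shows to be hard. We instead cover
a square by $\bigO(\log n)$ rectangles, called \emph{caps}, that shrink
toward its corners. Only one side of a cap has to be placed exactly, so a
cap is a prefix of a string of rows read from a nearby sampled position.
Periodicity can make the samples in two equal caps differ by a short
vector. We handle all kinds of periodicity at once, using the fact that the
lattice of short periods changes only $\bigO(\log n)$ times as a region
grows.

\paragraph{Counting and Locating in $\tO(\delta)$ Space}
With LCE queries, the positions of $K_k$ can be compared in suffix order.
We store every $k^2$-th of them and recover the rest by function
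inversion. This is enough for locating. For counting, different positions
of $K_k$ stand for different numbers of occurrences, and we cannot store
these numbers. A second use of the lattice argument assigns every text
position to one of $\tO(\delta)$ \emph{contexts}, by a rule that depends
only on the context itself. One counter per context then suffices.

\paragraph{Locating in Near-Optimal Time}
After guessing which cell of $P$ falls on a grid point, we must find the
arrays that agree with $P$ on a square, among $\bigO(\delta)$ arrays of side
$\bigO(k)$. Each array has $\Theta(k^3)$ relevant squares, and a suffix tree
would take $\Theta(k^2)$ words per array. We reduce this to $\tO(k)$. The
\emph{level} of a quadrant is the rounded logarithm of the number of arrays
that share it. Two extensions of a quadrant to the same shape that both
keep its level must be equal. So an array is summarized by the
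$\bigO(\log n)$ staircases along which its levels drop. After thinning the
staircases, a query square contains at most four of their points, and such
squares fall into only $\tO(k)$ classes.

\subsection{New Hardness Results}

Widely spaced ones whose heights are subset sums create few distinct
squares, yet a single row answers a subset-sum instance. For the set
problems, we write sets along antidiagonals, because the corner of a square
can pick out exactly one cell of an antidiagonal.

\section{Square LCE Queries in Polylogarithmic Time}\label{sec:lce}

\subsection{Preliminaries}

Let $r=\bigO(n)$ be a positive integer. A vector is \emph{short} if it lies
in $[-2r\dd2r]^2$. A vector $v$ is a \emph{period} of a rectangle $Z$ if
$T[z]=T[z+v]$ whenever $z,z+v\in Z$. Let $\Lambda(Z)$ be the lattice
generated by the short periods of $Z$. It depends only on $T[Z]$, and
$Z\subseteq Z'$ implies $\Lambda(Z')\subseteq\Lambda(Z)$.

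\begin{lemma}\label{lm:period}
  Let $z,z'\in Z$ satisfy $z'-z\in\Lambda(Z)$. Suppose that $Z$ has at least
  $16r$ rows below each of them and at least $16r$ columns on either side
  of each of them. Then $T[z]=T[z']$.
\end{lemma}
\begin{proof}
  We use the Steinitz lemma~\cite{GS80}: for any norm on $\mathbb R^d$,
  vectors of norm at most $1$ with sum zero can be ordered so that all
  partial sums have norm at most $d$.

  Assume $z\ne z'$, and write $z'-z=v_1+\dots+v_t$ with short periods $v_i$.
  Let $v^*$ be a short period with the largest row component $\eta\ge0$.
  Take the norm with unit ball $[-\eta,\eta]\times[-2r,2r]$, working in one
  dimension if $\eta=0$. The vectors $v_i-(z'-z)/t$ have norm at most $2$ and
  sum to zero. Hence the $v_i$ can be ordered into a walk from $z+4v^*$ to
  $z'+4v^*$ that stays within $4\eta$ rows and $8r$ columns of the segment
  joining these points.

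  Prepend four steps $v^*$ and append four steps $-v^*$. The resulting walk
  from $z$ to $z'$ never rises above the higher endpoint. In the other three
  directions, it leaves the bounding box of $z$ and $z'$ by at most $16r$.
  Thus it stays in $Z$, and every step preserves the symbol.
\end{proof}

The lemma requires no margin above the two positions. This is what allows
one side of a cap to be exact. A \emph{record} of a sequence is an entry
strictly smaller than all earlier entries.

\begin{lemma}\label{lm:order}
  There is $h=\Theta(\log^2n)$, independent of $r$, with the following
  properties.
  \begin{enumerate}
  \item A chain of distinct lattices generated by short vectors has at
    most $h$ members.
  \item Given $\bigO(n^2)$ sequences, each of $\bigO(n^2)$ rectangle
    contents, there is a total order on contents such that each sequence has
    at most $h$ records, and $\Lambda(X)\subsetneq\Lambda(X')$ implies $X<X'$.
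  \end{enumerate}
\end{lemma}
\begin{proof}
  Along an increasing chain, the rank grows at most twice. Every other
  step at least halves the determinant, which lies between $1$ and $8r^2$.
  Chains therefore have length $\bigO(\log n)$.

  Let $\lambda(X)$ be the length of the longest increasing chain ending in
  $\Lambda(X)$. Order contents by $\lambda$, breaking ties by a random
  permutation. In a given sequence, consider the first appearances of
  contents with a given value of $\lambda$. The $i$th is smaller than its
  predecessors with probability $1/i$, and these events are independent. By
  Chernoff and union bounds, some permutation gives $\bigO(\log n)$ records
  for each sequence and each of the $\bigO(\log n)$ values of $\lambda$.
\end{proof}

\begin{definition}[Parameters of a scale]\label{def:param}
  A scale $k\le L/8$ is \emph{large} if $k\ge h(4h+18)$. For a large $k$, let
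  \[
    r=\left\lfloor\frac{k}{h(4h+18)}\right\rfloor,\qquad
    \rho=(4h+18)r,\qquad
    A=\{2k+i\rho: i\in[0\dd h)\}.
  \]
  An $r$-block is \emph{active} if it is within distance $5k$ of $K_{8k}$.
\end{definition}

We have $hr\le k$, $20r\le k$, and $a+\rho\le3k$ for all $a\in A$. There are
$\bigO(\delta(k/r)^2)=\tO(\delta)$ active blocks.

\subsection{The Data Structure}

\paragraph{Definitions}

The \emph{cap} of size $a$ at $p$ is $H_a(p)=p+[0\dd a)\times[-a\dd a)$. Fix
a large scale $k$ and $a\in A$. The \emph{color} of a position $q$ is
$T[H_a(q)]$. Let $B_t=[0\dd tr]\times[-tr\dd tr]$. We order colors by
Lemma~\ref{lm:order}, applied to the color sequences of
\begin{itemize}
\item each active block, scanned row by row from bottom to top, and
\item each set $p+B_h$, listed as $p+B_0$, then the rest of $p+B_1$, and so on.
\end{itemize}
Only $\bigO(n^2)$ of these sequences are distinct. The positions of the
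records in the scan of an active block are its \emph{$a$-anchors}.

For a position $p$ in the $r$-block with top-left corner $b$, let
\[
  F(p)=[p_y\dd b_y+k+19r)\times[b_x-k-19r\dd b_x+k+19r).
\]
Then $H_{k+18r}(p)\subseteq F(p)\subseteq H_{2k}(p)$.

\paragraph{Components}

We store the structure of Lemma~\ref{lm:kernel} and, for each large scale,
the following.
\begin{enumerate}
\item For each active block and each $a\in A$, its at most $h$ $a$-anchors.
\item For each active block, bases of the lattices $\Lambda(F(p))$ for its
  positions $p$, and the rows where the lattice changes. These rectangles
  are nested, so there are at most $h$ lattices.
\item For each $a\in A$, a longest common prefix structure on the
  $a$-anchors. The string of an anchor $q$ has as letters the rows of
  $T[q+[-k\dd a)\times[-a\dd a)]$, from bottom to top. We keep only the
  lexicographic ranks, the common prefix lengths of neighbors, and a range
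  minimum structure.
\end{enumerate}
The total size is $\tO(\delta)$. We build this for all four rotations of
$T$, which have the same $\delta$.

\subsection{Implementation of Queries}

\begin{proposition}[Cap test]\label{pr:cap}
  Given a scale $k\le L/8$ and positions $p,p'$, we can run in $\tO(1)$ time
  a test that accepts if $T[H_{3k}(p)]=T[H_{3k}(p')]$, and rejects if
  $T[H_k(p)]\ne T[H_k(p')]$.
\end{proposition}
\begin{proof}
  If $k$ is not large, use random access. Otherwise, replace $p$ by
  $\varphi_{8k}(p-(0,3k))+(0,3k)$, and do the same for $p'$. This preserves
  the contents of the caps of size $3k$. Now all blocks meeting $p+B_h$ or
  $p'+B_h$ are active.

  Accept if and only if there are $a\in A$ and $a$-anchors $p+u$ and $p'+u'$,
  with $u,u'\in B_h$, such that
  \begin{enumerate}
  \item[(i)] $v=u'-u$ is short and lies in $\Lambda(F(p))\cap\Lambda(F(p'))$, and
  \item[(ii)] $T[p+u+R]=T[p'+u'+R]$, where
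    $R=[-\min(u_y,u'_y)\dd a)\times[-a\dd a)$.
  \end{enumerate}
  There are $\tO(1)$ choices, and the stored components check each in
  $\tO(1)$ time.

  \emph{Suppose the test accepts.} By symmetry, assume $u_y\le u'_y$. Let
  $z\in H_k(0)$. Then $z-u\in R$, so (ii) gives $T[p+z]=T[p'+z+v]$. Since
  $v_y\ge0$, both $p'+z$ and $p'+z+v$ lie in $H_{k+2r}(p')$. By (i) and
  Lemma~\ref{lm:period} for $F(p')$, we get $T[p'+z+v]=T[p'+z]$. Hence the
  caps of size $k$ are equal.

  \emph{Suppose the caps of size $3k$ are equal.} The $h+1$ lattices
  $\Lambda(H_{2k+i\rho}(p))$, $i\in[0\dd h]$, form a chain. So for some
  $a\in A$,
  \[
    \Lambda(H_a(p))=\Lambda(H_{a+\rho}(p))=:\Lambda.
  \]
  For this $a$, the colors at $p+w$ and $p'+w$ agree for all $w\in B_h$. By
  the bound on records, there is $t<h$ such that $p+B_t$ and $p+B_{t+1}$ have
  the same minimum color $X$. Let it occur at $p+w$, where $w\in B_t$.

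  Consider the block containing $p+w$. Its positions that are not above $p$
  form an initial segment of its scan, and they lie in $p+B_{t+1}$. The first
  of them with color $X$ is therefore an anchor $p+u$. In the same way, the
  block of $p'+w$ contains an anchor $p'+u'$ of color $X$. Both $u$ and $u'$
  are in $B_h$ and within distance $r$ of $w$. Thus $v=u'-u$ is short. It is
  a period of $X$, because $p+u$ and $p+u'$ both have color $X$.

  Since $H_a(p+u)\subseteq H_{a+\rho}(p)$, we have $\Lambda\subseteq\Lambda(X)$.
  A strict inclusion would make the color of $p$ smaller than $X$. Hence
  $\Lambda(X)=\Lambda$ and $v\in\Lambda$. Condition (i) follows from
  $F(p)\subseteq H_a(p)$ and $F(p')\subseteq H_a(p')$. The rectangles $p+u+R$
  and $p+u'+R$ lie in $H_{a+hr}(p)$, and $\rho-hr\ge16r$. So
  Lemma~\ref{lm:period} for $H_{a+\rho}(p)$ gives
  $T[p+u+R]=T[p+u'+R]=T[p'+u'+R]$, which is (ii).
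\end{proof}

\begin{proposition}\label{pr:equal}
  Given $p$, $p'$, and $m\le L$, we can decide whether $W_m(p)=W_m(p')$ in
  $\tO(1)$ time.
\end{proposition}
\begin{proof}
  Consider $z=(y,x)\in[0\dd m)^2$, and rotate so that the top side is the
  nearest to $z$. Then $y\le\beta:=\min(x,m-1-x)$. The $\bigO(1)$ cells with
  $\beta<8$ are compared directly.

  Otherwise, take the scale $k$ with $\beta/16<k\le\beta/8$, and round both
  coordinates of $z$ down to multiples of $k$ to obtain $b$. Then
  $z\in H_k(b)$ and $H_{3k}(b)\subseteq[0\dd m)^2$. Moreover, $b$ is within
  distance $17k$ of a corner. For each rotation and scale, only $\bigO(1)$
  points of $k\Z^2$ have the last two properties. Run the cap test on $p+b$
  and $p'+b$ for all of them. If the squares are equal, all tests accept. If
  they differ at $z$, the test for $z$ rejects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:index}(1)]
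  Square LCE follows by binary search. A square of side $m\ge2$ is constant
  exactly when its four subsquares of side $m-1$ are equal. Together with
  one random access, this answers square all-zero queries.
\end{proof}

\begin{observation}\label{ob:compare}
  For each rectangle shape of aspect ratio $\bigO(1)$, there is a total order
  on contents such that two contents can be compared, and a mismatch found,
  with $\bigO(\log n)$ equality tests on subsquares and $\bigO(1)$ symbol
  accesses.
\end{observation}
\begin{proof}
  Cover the shape by a fixed list of $\bigO(1)$ squares whose side is a power
  of two. Read each in recursive quadrant order, and compare
  lexicographically. The first mismatch is found by repeatedly entering the
  first unequal quadrant.
\end{proof}

\section{Counting and Locating in Near-Optimal Space}\label{sec:index}

\subsection{Preliminaries}

The next lemma is Hellman's trade-off~\cite{Hel80} in its rainbow
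form~\cite{Oec03}. We include a proof because we need all preimages.

\begin{lemma}\label{lm:invert}
  Let $N$ be a power of two, and let $f$ map $[0\dd N)$ to words, with at
  most $b$ preimages per value. If $t\le N/(8b)$, there is a structure of
  size $\tO(N/t+bt)$ that lists any set $f^{-1}(y)$ using $\tO(bt^2)$ time
  and evaluations of $f$.
\end{lemma}
\begin{proof}
  Let $M=\lfloor N/(4bt)\rfloor$ and $\theta=Mt/N\in[1/(8b),1/(4b)]$. Draw
  independently $t$ pairwise independent hash functions
  $\psi_1,\dots,\psi_t$ into $[0\dd N)$. Chain $j\in[0\dd M)$ is given by
  $x_1=\psi_1(j)$ and $x_{i+1}=\psi_{i+1}(f(x_i))$. It is \emph{clean} if no
  other chain has the same end value $f(x_t)$. A table stores the hash
  functions and maps the end value of each clean chain to its number.

  Fix $x$, and let $E_{j,i}$ be the event that chain $j$ is clean and has
  $x_i=x$. The probability that $x_i=x$ is $1/N$. The probability that, in
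  addition, the $f$-values of chains $j$ and $j'$ first agree at a given step
  is at most $b/N^2$. This follows from pairwise independence if that step is
  $i$, and from independence of the hash functions otherwise. Hence
  $\Pr[E_{j,i}]\ge(1-b\theta)/N\ge3/(4N)$.

  Two of these events with the same $i$ are disjoint. Two with different $i$
  hold together with probability at most $1/N^2$. By inclusion--exclusion,
  $x$ lies on a clean chain with probability at least
  $3\theta/4-\theta^2/2\ge1/(16b)$. Thus some $\bigO(b\log N)$ tables cover
  every $x$.

  Given $y$, try each table and each $i$. Continue from $f(x_i)=y$ to an end
  value, look up its chain, recompute $x_i$, and check whether $f(x_i)=y$.
  Finally, remove duplicates.
\end{proof}

The following lemma turns counting in $T$ into weighted counting in a small
set.

\begin{lemma}[Weighted contexts]\label{lm:contexts}
  For each large scale $k$, there is a set $E$ of $\tO(\delta k^2)$ elements,
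  with positions $\pos(e)$ and integer weights $\omega(e)$, such that every
  pattern $P$ of side $m\le k$ satisfies
  \[
    \occ=\sum\{\omega(e):e\in E,\ W_m(\pos(e))=P\}.
  \]
  With $\tO(\delta)$ space, $\pos(e)$ is computable in $\tO(1)$ time and
  $\omega(e)$ in $\tO(k^4)$ time.
\end{lemma}
\begin{proof}
  We use Definition~\ref{def:param} and the centered squares
  $D_a(q)=q+[-a\dd a]^2$. By Lemma~\ref{lm:kernel}, each content
  $T[D_{3k}(q)]$ also occurs with its center in an active block.

  \emph{Pivots.} For $a\in A$, the color of $q$ is now $T[D_a(q)]$. Order
  colors by Lemma~\ref{lm:order}, listing each $D_{hr}(p)$ in order of
  distance from $p$. Call $q$ a \emph{local minimum} if no position in
  $D_r(q)$ has a smaller color. For each $p$, there is $t<h$ such that
  $D_{tr}(p)$ and $D_{(t+1)r}(p)$ have the same minimum color. So
  $D_{hr}(p)$ contains a local minimum.

  Let $\mathcal M_a$ be the set of colors of local minima. Each such color
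  belongs to a local minimum in an active block, and local minima in one
  block have the same color. Hence $|\mathcal M_a|=\tO(\delta)$.

  Call $q$ an \emph{$a$-pivot} if its color is in $\mathcal M_a$ and no
  position in $D_r(q)$ has a smaller color from $\mathcal M_a$. Local minima
  are pivots, and pivots in one block have the same color. Let $q_a(p)$ be
  the first $a$-pivot of $D_{hr}(p)$ in row-major order.

  \emph{Contexts.} The \emph{context} of an $a$-pivot $q$ is
  $T[D_{a+(2h+1)r}(q)]$. The pivot is \emph{stable} if
  $\Lambda(D_a(q))=\Lambda(D_{a+(2h+18)r}(q))$. Let $\mathcal C_a$ be the set of
  contexts of stable $a$-pivots. Being a stable pivot, and the context, are
  determined by $T[D_{3k}(q)]$. If $q$ and $q'$ are stable pivots in one
  block, then $q'-q$ is a short period of $D_a(q)$. By stability and
  Lemma~\ref{lm:period}, their contexts are equal. Hence
  $|\mathcal C_a|=\tO(\delta)$.

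  For every $p$, Lemma~\ref{lm:order} gives $a\in A$ with
  $\Lambda(D_{a-hr}(p))=\Lambda(D_{a-hr+\rho}(p))$. For $q=q_a(p)$,
  \[
    D_{a-hr}(p)\subseteq D_a(q)\subseteq D_{a+(2h+18)r}(q)\subseteq D_{a-hr+\rho}(p),
  \]
  so $q$ is stable. We may therefore take the least $a\in A$ for which the
  context of $q_a(p)$ belongs to $\mathcal C_a$. We say that $p$
  \emph{selects} $(a,q_a(p))$. The selected pivot itself need not be stable.

  Let $p\in D_{hr}(q)$. Whether $p$ selects $(a,q)$ depends only on $p-q$ and
  on $T[D_{a+(2h+1)r}(q)]$. Indeed, this square determines the $a'$-pivots in
  $D_{hr}(p)$ for all $a'\le a$. It also contains their contexts when
  $a'<a$, because $\rho\ge2hr$.

  \emph{Elements.} For each $C\in\mathcal C_a$, store the center $q_C$ of one
  occurrence and the number $n_C$ of all occurrences, with $n_C=0$ if $C$ is
  blank. Let $E$ consist of the triples $e=(a,C,u)$ with $a\in A$,
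  $C\in\mathcal C_a$, and $u\in D_{hr}(0)$. Put $\pos(e)=q_C+u$. Let
  $\omega(e)=n_C$ if $\pos(e)$ selects $(a,q_C)$, and $\omega(e)=0$ otherwise.

  By the previous paragraph, if $C$ is nonblank, then $\omega(e)$ is the
  number of positions $p$ that select $(a,p-u)$ with context $C$. All of them
  satisfy $W_k(p)=W_k(\pos(e))$, since this square lies inside the context.
  Every position selects exactly one pair, so the formula follows.

  We store $\mathcal M_a$, with its ranks, and $\mathcal C_a$ as lists of text
  positions sorted by Observation~\ref{ob:compare}. A lookup then takes
  $\tO(1)$ time. Following the definitions directly evaluates the selection
  rule in $\tO(k^4)$ time.
\end{proof}

\subsection{The Data Structure}

\paragraph{Definitions}

Fix a large scale $k$ and let $\tau=k^2$. We apply the construction below
twice: to the set $E$ of Lemma~\ref{lm:contexts}, and to $E=K_k$ with
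$\pos(e)=e$. In both cases, the elements are easily numbered by consecutive
integers.

Sort $E$ lexicographically by $(W_1(\pos(e)),\dots,W_k(\pos(e)))$, using
Observation~\ref{ob:compare} for each component and breaking ties by number.
Two elements can be compared in $\tO(1)$ time by
Proposition~\ref{pr:equal} and binary search. Cut the sorted list into
\emph{buckets} of $\tau$ elements, the last possibly smaller. Let $\beta(e)$
be the bucket of $e$.

Choose $\xi:E\to[0\dd\tau)$ from an $\bigO(\log n)$-wise independent family
so that each value of $f(e)=(\beta(e),\xi(e))$ has $\bigO(\log n)$ preimages.
Such a choice exists by the usual balls-into-bins bound.

\paragraph{Components}

In addition to the structures of Section~\ref{sec:lce} and
Lemma~\ref{lm:contexts}, we store:
\begin{enumerate}
\item The first element of each bucket, and $\xi$. These let us evaluate $f$
  in $\tO(1)$ time by binary search.
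\item For the weighted set, the prefix sums of the bucket weights.
\item If $|E|>\tau^3$, the structure of Lemma~\ref{lm:invert} for $f$ with
  $t=\tau$. The domain is padded to a power of two using fresh values.
\end{enumerate}
The size is $\tO(1+|E|/\tau)=\tO(\delta)$ per scale.

\subsection{Implementation of Queries}

\begin{proof}[Proof of Theorem~\ref{th:index}(2) and (3)]
  Let $k=\tO(m)$ be the least large scale with $k\ge m$. A bucket can be
  listed in $\tO(\tau^3)$ time. If $|E|\le\tau^3$, we scan $E$. Otherwise, we
  invert $f$ on $\tau$ values.

  The elements $e$ with $W_m(\pos(e))=P$ are consecutive in the sorted list.
  An element can be compared with $P$ in $\tO(m^2)$ time by random access.
  Binary search among the stored elements thus gives a range of buckets that
  contains all matches, in which only the first and last bucket can contain
  other elements.

  To count, use the weighted set. List the two boundary buckets, test their
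  elements, and compute their weights. Use prefix sums for the buckets in
  between. This takes $\tO(\tau^3+\tau k^4)=\tO(|P|^3)$ time.

  To locate, use $E=K_k$ and list all buckets in the range. There are at most
  $2+\occ/\tau$ of them, so we obtain $\Occ(P)\cap K_k$ in
  $\tO(\tau^3+\tau^2\occ)$ time. Lemma~\ref{lm:kernel} gives the remaining
  occurrences.
\end{proof}

\section{Locating in Near-Optimal Time}\label{sec:fast}

We first solve an \emph{aligned} problem. We are given arrays
$C_1,\dots,C_D$ on $\Omega=(-k\dd k)^2$, where $k$ is a scale and
$D=n^{\bigO(1)}$. A \emph{window} is a square $S\subseteq\Omega$ that
contains the origin. A query consists of a window $S$ and a pattern $P$
placed on $S$. It asks for all $j$ such that $C_j$ agrees with $P$ on $S$.

\subsection{Preliminaries}

Number the four closed quadrants by $i\in[1\dd4]$. Within a quadrant, use
coordinates $(y,x)\in[0\dd k)^2$ measured away from the origin. Let $Q(z)$ be
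the rectangle with opposite corners $0$ and $z$. A window with corners
$z_1,\dots,z_4$ meets quadrant $i$ in exactly $Q(z_i)$.

\begin{definition}[Levels and staircases]
  The \emph{class} of $j$ at $z$ is the set of indices $j'$ such that
  $C_{j'}$ and $C_j$ agree on $Q(z)$. If its size is $N$, let
  $\lev_j(z)=\lfloor\log_2N\rfloor$. The \emph{staircase} $A_{j,i,s}$
  contains, from each row of quadrant $i$, the first cell $z$ with
  $\lev_j(z)\le s$, if there is one.
\end{definition}

Levels do not increase when a coordinate grows. A staircase has at most $k$
cells, and $A_{j,i,-1}=\emptyset$.

\begin{lemma}\label{lm:majority}
  Let $\hat z\in Q(z)$. Suppose that $C_j$ and $C_{j'}$ agree on $Q(\hat z)$,
  that $\lev_j(\hat z)=s$, and that $\lev_j(z),\lev_{j'}(z)\ge s$. Then $C_j$
  and $C_{j'}$ agree on $Q(z)$.
\end{lemma}
\begin{proof}
  The classes of $j$ and $j'$ at $z$ have at least $2^s$ elements each. Both
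  lie in the common class at $\hat z$, which has fewer than $2^{s+1}$
  elements. So they intersect, and hence coincide.
\end{proof}

The next lemma is a relative of the linear size of $L_\infty$ Voronoi
diagrams~\cite{LW80}. It is the step that needs the pattern to be a square.

\begin{lemma}\label{lm:geometry}
  Let $Y\subseteq\Omega$ have $\bigO(k)$ cells. To each window $S$ with
  $|S\cap Y|\le4$, we can assign a rectangle $R(S)\supseteq S$ with
  $R(S)\cap Y=S\cap Y$, so that only $\tO(k)$ distinct rectangles are used.
\end{lemma}
\begin{proof}
  Add the four points $(\pm2k,\pm2k)$ to $Y$. Move every point by less than
  $1/4$, onto a grid of spacing $k^{-\bigO(1)}$, so that no two points share a
  coordinate. View $S$ as an open square with sides at half-integers. It
  contains the same points as before.

  Let $S^*\supseteq S$ be a largest open square with the same points. It
  exists by compactness, because the added points bound its size. Two
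  opposite closed sides of $S^*$ both contain points of $Y$. Otherwise, a
  horizontal and a vertical closed side would be free of points, and $S^*$
  could be enlarged across them. By symmetry, suppose that points $p$ and $q$
  lie on its horizontal sides.

  Extend $S^*$ horizontally as far as possible without capturing a point.
  Each vertical side of the result is at infinity, or passes through one of
  the five points of the open horizontal slab that are nearest to the column
  of $q$ on that side. Hence a pair $\{p,q\}$ gives $\bigO(1)$ results. Let
  $R(S)$ consist of the cells of $\Omega$ whose open unit squares lie in the
  result. It remains to count pairs.

  Let $\ell$ and $w$ be the vertical and horizontal distances between $p$ and
  $q$, and let $e=\ell-w\ge0$. The square $S^*$ overhangs the two points
  horizontally by $e$ in total. Name them so that the overhang beyond $p$ is
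  at least $e/2$. Then $S^*$ reaches at least $\ell-e/2$ from $q$ in the
  horizontal direction of $p$. Group the pairs by $q$, by the signs of $p-q$,
  and by $\lfloor\log_2e\rfloor$, treating $e=0$ as a separate value. There
  are $\tO(k)$ groups.

  In a group, take the pair $\{p,q\}$ with the largest $\ell$. Any other pair
  $\{p',q\}$ has $\ell'<\ell$ and $e'\ge e/2$, so
  $0<w'=\ell'-e'<\ell-e/2$. Thus $p'$ lies inside a square $S^*$ of the first
  pair. That square has at most four points, so a group has at most five
  pairs.
\end{proof}

\subsection{The Data Structure}

\paragraph{Definitions}

Fix $j$ and a window $S$ with corners $z_i=(y_i,x_i)$. Let
$s_i=\lev_j(z_i)$. The rows in which $A_{j,i,s_i}$ meets $S$ are the rows
$y\le y_i$ with $\lev_j(y,x_i)\le s_i$. They form a nonempty interval. Let
$t_i\le\log_2k$ be the largest integer such that this interval contains a
multiple of $2^{t_i}$. That multiple is unique. Let $\hat z_i$ be the cell of
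$A_{j,i,s_i}$ in this row. Since $\hat z_i\in Q(z_i)$, we have
$\lev_j(\hat z_i)=s_i$.

The \emph{signature} $\sigma(j,S)$ lists, for each $i$, the values $s_i$,
$t_i$, $\hat z_i$, and the least index in the class of $j$ at $\hat z_i$. Its
$i$th part depends only on the content of $C_j$ on $Q(z_i)$.

For each $j$ and each of the $\tO(1)$ tuples $(s_i,t_i)_{i\in[1\dd4]}$, let
\[
  Y=\bigcup_{i=1}^4\Big(A_{j,i,s_i-1}\cup
    \{(y,x)\in A_{j,i,s_i}:2^{t_i}\text{ divides }y\}\Big).
\]
A window $S$ whose signature $\sigma(j,S)$ has these parameters satisfies
$S\cap Y=\{\hat z_1,\dots,\hat z_4\}$. For each such window, create the
\emph{entry} $(\sigma(j,S),R(S),j)$, where $R(S)$ is given by
Lemma~\ref{lm:geometry}. For fixed $j$ and parameters, a rectangle determines
the set $\{\hat z_1,\dots,\hat z_4\}$, so it appears with $\bigO(1)$
signatures. Hence there are $\tO(Dk)$ distinct entries.

We also use Karp--Rabin fingerprints~\cite{KR87} of the form
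$\sum X[y,x]\gamma_1^y\gamma_2^x$ modulo a prime of $\bigO(\log n)$ bits. We
fix the parameters so that distinct subrectangles of the arrays with the
same shape have distinct fingerprints. This is possible since there are only
$n^{\bigO(1)}$ of them. After $\tO(|P|)$ preprocessing, prefix sums give the
fingerprint of any subrectangle of $P$ in $\tO(1)$ time.

\paragraph{Components}

\begin{enumerate}
\item All staircases, with the least index of the class at each of their
  cells.
\item For each quadrant and each row $y$, a prefix dictionary. View rows
  $0,\dots,y$ of that quadrant of each array as a string of $k$ columns. In
  the trie of these $D$ strings, mark the empty prefix and each prefix that
  ends one letter after a branching node. For a marked prefix, also mark its
  prefixes whose lengths are obtained by clearing low-order bits. For each of
  the $\tO(D)$ marked prefixes, store its length, its fingerprint, and the
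  index of a string that starts with it.
\item The entries, grouped by signature. Each group has a balanced binary
  tree over its distinct indices $j$. Each node has a range tree that decides
  whether some rectangle stored below it contains a given window.
\end{enumerate}
The total size is $\tO(Dk)$.

\subsection{Implementation of Queries}

\begin{proposition}\label{pr:aligned}
  Given $S$ and the fingerprints of $P$, the structure produces a list of
  indices with $\tO(1)$ delay. If at least one array agrees with $P$ on $S$,
  the list consists exactly of the arrays that do, each appearing once.
\end{proposition}
\begin{proof}
  Suppose that $C_{j^*}$ agrees with $P$ on $S$. For each $i$, search the
  dictionary of quadrant $i$ and row $y_i$ for the longest marked prefix of
  the part of $P$ on $Q(z_i)$. Marked lengths are closed under clearing
  low-order bits, so this length can be found bit by bit, from the highest.
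  The index $j_i$ stored there agrees with $P$ on all of $Q(z_i)$. Otherwise,
  its string would branch from that of $j^*$ inside $Q(z_i)$, giving a longer
  marked prefix.

  Binary searches in the staircases of $j_i$ now give the $i$th part of
  $\sigma=\sigma(j^*,S)$. Using the third component, list the indices $j$ that
  have an entry $(\sigma,R,j)$ with $R\supseteq S$. The delay is $\tO(1)$,
  whether or not $j^*$ exists.

  If $C_j$ agrees with $P$ on $S$, then $\sigma(j,S)=\sigma$, so $j$ is listed.
  Conversely, let $(\sigma,R,j)$ be an entry with $R\supseteq S$, created for
  some window $S'$. By the signature, $C_j$ and $C_{j^*}$ agree on each
  $Q(\hat z_i)$, where the level is $s_i$. Since $R\cap Y=S'\cap Y$ and $S'$
  avoids $A_{j,i,s_i-1}$, the window $S$ avoids this staircase too. Looking at
  row $y_i$, we get $\lev_j(z_i)\ge s_i$. Also $\lev_{j^*}(z_i)=s_i$. By
  Lemma~\ref{lm:majority}, the two arrays agree on every $Q(z_i)$, and hence
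  on $S$.
\end{proof}

\begin{proposition}\label{pr:short}
  There is a structure of size $\tO(\min(\delta\mu,n\sqrt\delta))$ that, for
  any pattern of side $m\le\mu$, finds an occurrence or reports that there is
  none in $\tO(m^2)$ time. It lists all occurrences in $\tO(m^2+\occ)$ time.
\end{proposition}
\begin{proof}
  For each scale $2\le k\le2\min(\mu,n)$, round the positions of $K_k$ up to
  the grid $(k/2)\Z^2$. This gives
  $D=\bigO(\min(\delta,1+n^2/k^2))$ points $g_j$. Build the aligned structure
  on the arrays $C_j=T[g_j+\Omega]$. Its size is
  $\tO(Dk)=\tO(\min(\delta k,n\sqrt\delta))$. We also keep the structure of
  Section~\ref{sec:lce}.

  Given $P$, choose $k$ with $k/2\le m\le k$. For each offset
  $u\in[0\dd k/2)^2$, query the window $-u+[0\dd m)^2$. An output $j$ stands
  for the position $g_j-u$. Distinct pairs $(j,u)$ give distinct positions,
  and they include all of $K_k$.

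  At first, take only one output per offset, and call it a \emph{candidate}.
  If $P$ occurs in $T$, it occurs in $K_k$, so some candidate is a true
  occurrence. Eliminate candidates in pairs. If their squares are equal, keep
  either one. Otherwise, find a mismatch by Observation~\ref{ob:compare}, and
  discard a candidate that disagrees with $P$ there. If a true occurrence was
  present, one remains. Check the last candidate symbol by symbol. This takes
  $\tO(m^2)$ time in total.

  If the check succeeds, compare every candidate with this occurrence using
  Proposition~\ref{pr:equal}. For an offset whose candidate is true, the list
  of Proposition~\ref{pr:aligned} is exact, and we read all of it. The other
  offsets have no matching array. We obtain a subset of $\Occ(P)$ that
  contains $\Occ(P)\cap K_k$, and finish with Lemma~\ref{lm:kernel}.
\end{proof}

\subsection{Long Patterns}

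\begin{lemma}\label{lm:scan}
  Let $P$ have side $m\ge64$, and let $k$ be the scale with $m\le k<2m$.
  Suppose that a subsquare of $P$ can be tested for equality with a subsquare
  of $P$ or $T$ in $\tO(1)$ time. Then $\Occ(P)\cap K_k$ can be computed, as a
  union of arithmetic progressions, in $\tO(\delta m)$ time.
\end{lemma}
\begin{proof}
  Let $\ell=\lfloor m/8\rfloor$ and $w=\lfloor m/2\rfloor$. Treat columns of
  height $m$ as letters, so that $P$ is a string of length $m$. Sort and group
  the fragments $P[i\dd i+w)$, $i\in[1\dd\ell]$, by
  Observation~\ref{ob:compare}. Split $K_k$ into $\bigO(\delta m)$ horizontal
  segments of at most $\ell$ positions. We process each in $\tO(1)$ time.

  Let $U$ be the string of $m+\ell$ columns starting at the left end of the
  segment, and let $X=U[\ell\dd\ell+w)$. Binary search finds
  $I=\{i\in[1\dd\ell]:P[i\dd i+w)=X\}$. An occurrence of $P$ at offset
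  $x\in[0\dd\ell)$ of $U$ requires $\ell-x\in I$. If $|I|\le1$, test the only
  possible offset, if any.

  Otherwise, since $\ell\le w/2$, the periodicity lemma~\cite{FW65} shows that
  $I$ is an arithmetic progression whose difference $q$ is the shortest period
  of $X$. Let $P[a\dd b)$ and $U[a'\dd b')$ be the maximal fragments with
  period $q$ that contain these copies of $X$. Binary search finds them by
  comparing rectangles of height $m$ and width $\Theta(m)$.

  If $a>0$, only $x=a'-a$ is possible. If $b<m$, only $x=b'-b$ is possible. In
  either case, we test that offset. In the remaining case $P$ has period $q$,
  and the occurrences are the offsets $x\in\ell-I$ with $a'\le x$ and
  $x+m\le b'$. We intersect the result with the segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fast}]
  We may assume that $\mu\ge64$ is a power of two. Use the structure of
  Proposition~\ref{pr:short}, and let $m>\mu$. An \emph{$s$-patch} is a
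  subsquare of $P$ of side $s$ whose starting coordinates are each a multiple
  of $s/2$ or equal to $m-s$. There are $\bigO(m^2/s^2)$ of them, and each
  subsquare of side at most $s/2$ lies in one. So once we know an occurrence
  in $T$ of every $s$-patch, an equality test on subsquares of $P$ of side at
  most $2s$ reduces to $\bigO(1)$ calls of Proposition~\ref{pr:equal}.

  Find an occurrence of each $\mu$-patch by Proposition~\ref{pr:short}, in
  $\tO(m^2)$ total time. Then, for $s=2\mu,4\mu,\ldots\le m$, find an
  occurrence of each $s$-patch by Lemma~\ref{lm:scan}, using the patches of
  the previous round for equality tests. Round $s$ takes $\tO(m^2\delta/s)$
  time. If some patch does not occur, neither does $P$. Otherwise, apply
  Lemmas~\ref{lm:scan} and~\ref{lm:kernel} to $P$ itself. The total time is
  $\tO(m^2(1+\delta/\mu)+\occ)$.

  The two special cases use $\mu=\delta$ and $\mu=\delta^{1/(2c-1)}$. In the
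  latter, $m>\mu$ implies $\delta/\mu\le m^{2c-2}$.
\end{proof}

\section{Hardness of Queries in Compressed Space}\label{sec:hard}

\subsection{Hardness of Rectangle Queries}

\subsubsection{Problem Definition}

The five queries come from~\cite{DK26}. A \emph{sum} query returns the sum of
a rectangle, and a \emph{line sum} query does so for a rectangle of height
one. An \emph{all-zero} query tests whether a rectangle contains only zeros.
An \emph{equality} query compares two rectangles. A \emph{line LCE} query
takes two positions and a height, and returns the largest width for which the
two rectangles are equal.

\subsubsection{Reducing Satisfiability to Rectangle Queries}

\begin{proof}[Proof of Theorem~\ref{th:np}]
  We first recall why subset sum stays hard when the weights can be
  preprocessed (cf.~\cite{Lob90}). For $\nu$ variables, use decimal numbers
  with one digit per variable and one per possible 3-clause. Each literal has
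  a weight with a $1$ in the digit of its variable and in the digits of all
  clauses containing it. Each clause has three weights with a single $1$, in
  its own digit. No carries can occur. The target $t_\Phi$ of a formula $\Phi$
  has $1$ in each variable digit, $4$ in the digits of the clauses of $\Phi$,
  and $3$ in the other clause digits. It is a subset sum exactly when $\Phi$
  is satisfiable.

  Let $g$ be the number of weights, and let $B$ be the least power of two
  exceeding their total. For $I\in[0\dd2^g)$, let $w(I)$ be the sum of the
  weights selected by the bits of $I$. Put $n=2^gB$. The text has ones at the
  positions $(n/2+w(I),IB)$ and zeros elsewhere. It depends only on $\nu$, and
  $\log n=\nu^{\bigO(1)}$.

  We claim that $\delta=\bigO(g)$. For $k\ge n/4$, we have $d_k=\bigO(k^2)$.
  Let $k<n/4$. The squares without a one have $\bigO(k^2)$ contents. A square
  with a one crosses neither the top nor the bottom of the text. If $k<B$, it
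  contains a single one, which again leaves $\bigO(k^2)$ contents.

  If $k\ge B$, choose $j$ with $k\le2^jB<2k$, and cut the text into vertical
  strips of width $2^jB$. The ones in strip $H$ are those of strip $0$, shifted
  down by $w(H2^j)$. The relative shift of strips $H$ and $H+1$ depends only on
  the number of trailing ones of $H$. A square meets at most two strips.
  Including the left and right borders, there are $\bigO(g)$ configurations of
  these strips. In each, $\bigO(k^2)$ placements of the square contain a one.
  This proves the claim.

  The formula $\Phi$ is satisfiable exactly when row $n/2+t_\Phi$ is nonzero.
  One query of any of the five types decides this. For equality and line LCE,
  compare with row $0$. A data structure with the stated bounds would thus be
  polynomial-size advice for solving 3SAT in polynomial time.
\end{proof}

\subsection{Hardness of Fast Locating and Suffix Array Queries}

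\subsubsection{Problem Definition}

Given nonempty sets $S_1,\dots,S_\mu$ of total size $N$, a \emph{set
intersection} query lists $S_a\cap S_i$, whose size we denote by
$\mathrm{out}$. A \emph{set disjointness} query tests whether it is empty.

A \emph{2D suffix array} is any ordering of the text positions in which the
occurrences of each square pattern are consecutive, such as the leaf order of
a 2D suffix tree~\cite{Gia95}. A suffix array query returns the position with
a given rank, and an inverse query returns the rank of a position.

\subsubsection{Reductions from Set Intersection and Set Disjointness}

\begin{proof}[Proof of Theorem~\ref{th:sets}]
  For each pair $(a,e)$ with $e\in S_a$, make a tile of side $8\mu$. It has a
  label symbol $\langle a\rangle$ at $(3\mu,3\mu)$, a one at
  $z_i=(5\mu+i,6\mu-i)$ for each $i$ with $e\in S_i$, and zeros elsewhere.
  Arrange the $N$ tiles in a square, padding with zero tiles. Then
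  $n=\bigO(\mu\sqrt N)$.

  For $k>\mu$, we have $d_k\le(n+k)^2+1=\bigO(Nk^2)$. For $k\le\mu$, a square
  containing a label or a one lies inside a tile, and it cannot contain both.
  It is determined by an offset together with either a label or a pair $(i,e)$
  with $e\in S_i$. The other squares have $\bigO(k^2)$ contents. Hence
  $\delta=\bigO(N)$.

  The square of side $4\mu$ with bottom-right corner $z_i$ lies in the tile. It
  contains the label and no other cell $z_{i'}$. Let $P_{a,i}$ be its content
  when the label is $\langle a\rangle$ and the corner holds a one. The
  occurrences of $P_{a,i}$ correspond bijectively to the tiles $(a,e)$ with
  $e\in S_a\cap S_i$.

  For the first part, let $t=N^{2c/(2c+1)}$. If one of the two query sets has at
  most $t$ elements, look each of them up in the other set. Apply the
  construction only to the remaining sets, so that $\mu\le N^{1/(2c+1)}$.
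  Building and locating $P_{a,i}$ then takes
  $\tO(\mu^{2c}+\mathrm{out})=\tO(t+\mathrm{out})$ time.

  For the second part, add one new element to every set before the
  construction. Then $P_{a,i}$ has a known occurrence $p$, and the original sets
  intersect exactly when it has another. In that case, one of the two neighbors
  of $p$ in the suffix array is an occurrence. We find the neighbors with one
  inverse query and two suffix array queries, and test them by
  Proposition~\ref{pr:equal}.
\end{proof}

\end{document}
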